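\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\Proba}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{Sharp concentration inequalities for every rate of mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

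\begin{abstract}
We determine the best moment bounds for separately Lipschitz
observables of a process with a prescribed rate $(\beta_n)$ of
absolute regularity. No Markov structure is assumed, and from the
fourth moment on the bounds are sharp up to a universal factor. A
rate forces McDiarmid's inequality if and only if
$\sum 1/\log(e/\beta_n)<\infty$. At exponential rates one logarithm
is lost, even for stationary processes, and we give a criterion that
removes it. The upper bounds hold under a weaker coupling condition,
suited to deterministic systems. They contain the theorems of
Chazottes and Gou\"ezel on Young towers and settle the case these
authors left open.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

Consider a metric space $(\cX,d)$ of diameter at most $1$. We call
$K:\cX^n\to\R$ separately Lipschitz, with constants
$L_0,\dotsc,L_{n-1}$, if
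\[
 |K(x)-K(y)|\leq \sum_{j} L_j\, d(x_j,y_j)\qquad (x,y\in\cX^n),
\]
and we write $\norm{L}^2=\sum L_j^2$. For the discrete distance, these
are the functions with bounded differences. If $X=(X_j)$ is a process
with values in $\cX$, we abbreviate $K(X_0,\dotsc,X_{n-1})$ to $K(X)$.
In the terminology of \cite{CG}, the process satisfies an exponential
concentration inequality when
\begin{equation}\label{eq_gauss}
 \E\, e^{K(X)-\E K(X)}\leq e^{C\norm{L}^2},
\end{equation}
and a polynomial concentration inequality with moment $p$ when
\begin{equation}\label{eq_poly}
 \norm{K(X)-\E K(X)}_p\leq C\norm{L},
\end{equation}
with one constant $C$ for all $n$ and all $K$. For independent
variables, \eqref{eq_gauss} is McDiarmid's inequality \cite{McD}.

A standard measure of dependence is the coefficient of absolute
regularity, also called the $\beta$-mixing or weak Bernoulli
coefficient. For two random elements $U$ and $V$, let $\beta(U,V)$ be
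the total variation distance (with values in $[0,1]$) between the law
of $(U,V)$ and the product of its marginals. For $n\geq1$, put
\[
 \beta_n(X)=\sup_k \beta\bigl((X_j)_{j\leq k},(X_j)_{j\geq k+n}\bigr).
\]
A \emph{rate} is a nonincreasing sequence $(\beta_n)_{n\geq0}$ that
starts at $\beta_0=1$ and tends to $0$. We say that $X$ mixes at this
rate if $\beta_n(X)\leq\beta_n$ for all $n\geq1$.

\bigskip

The purpose of this article is to find how much concentration a given
rate implies. The answer involves two quantities:
\begin{equation}\label{eq_WLambda}
 W_q=\sup_{n\geq0}\,(n+1)\beta_n^{1/q},\qquad
 \Lambda_q=\sum_{n\geq 0\,:\,\beta_n\geq e^{-q}}\frac1{\log(e/\beta_n)}.
\end{equation}
We prove that, for every rate and every $q\geq2$,
\begin{equation}\label{eq_answer}
 c\,(W_q+q\Lambda_q)\leq
 \sup_{X,K}\frac{\norm{K(X)-\E K(X)}_{2q}^2}{\norm{L}^2}
 \leq C\,(W_q+q\Lambda_q).
\end{equation}
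The supremum is over all processes mixing at this rate, stationary or
not, and all separately Lipschitz functions. The constants $c,C>0$ are
universal. For $1<q<2$ the same holds with $C/(q-1)$ in place of $C$.

Thus the rate $n^{-q}$ gives \eqref{eq_poly} with moment $2q$, and a
rate forces \eqref{eq_gauss} if and only if
\[
 \Lambda_\infty=\sum_{n\geq0}\frac{1}{\log(e/\beta_n)}<\infty.
\]
Exponential rates just miss this condition. For them, deviations of
size $t\norm L$ have probability at most $2\exp(-ct^2/\log(2+t))$, and
the logarithm is needed. Indeed, we construct a stationary process with
values in $\{0,1\}$ such that
\[
 \beta_n(X)\leq e^{-n},\qquad \E X_0\leq 1/2,\qquad
 \Proba(X_1=\dotsb=X_n=1)\geq e^{-Cn/\log n}.
\]

The orbit $(T^jx)$ of a dynamical system is not absolutely regular,
since its past determines its future. We therefore prove the upper
bounds under a weaker assumption, in the spirit of Ornstein's very weak
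Bernoulli property. It asks that past and future can be made
independent by moving the points of the trajectory a total distance
$R$, and $\Proba(R>n)$ then plays the role of $\beta_n$. In this
setting we also show that the logarithm disappears if the times at
which this can be done at bounded cost have exponential waiting times.

\bigskip

Let us compare with earlier work. Inequality \eqref{eq_gauss} is known
when the influence of the past decays \emph{uniformly over all pasts},
by results of Marton \cite{Marton}, Samson \cite{Samson}, Rio
\cite{Rio00}, and Kontorovich and Ramanan \cite{KR}. This excludes
most nonuniformly hyperbolic systems and most Markov chains on
noncompact spaces. Without uniformity, one can use independent blocks
\cite{Yu}, which loses a factor depending on $n$, or bound the
martingale increments one by one \cite{CCKR}, which requires about
twice the optimal polynomial exponent.

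Sharp results have relied on a Markov or product structure. Chazottes
and Gou\"ezel \cite{CG} proved \eqref{eq_gauss} for Young towers with
exponential tails, and \eqref{eq_poly} with the optimal moment for
polynomial tails. They left open the case of invertible towers with a
weak moment condition \cite[Remark 6.4]{CG}. Later articles treat
non-invertible towers with all polynomial tails \cite{GM} or with
stretched exponential tails \cite{CDM}, geometrically ergodic Markov
chains \cite{DG}, and finitary codings of independent fields
\cite{CGT}. Our results show that the polynomial theorems of \cite{CG}
come from the speed of mixing and contraction alone, whereas the
exponential theorem does not.

More is known for sums. Rio \cite[Chapter 2]{Rio17} bounds the moment
$2q$ of a sum of bounded strongly mixing variables when
$\sum n^{q-1}\alpha_n<\infty$. At exponential rates, Merlev\`ede,
Peligrad and Rio \cite{MPR} prove a Bernstein inequality with an extra
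factor $\log n\log\log n$. Bryc and Dembo \cite{BD} obtain the large
deviation principle at the rate $\exp(-n(\log n)^{1+\epsilon})$. Under
absolute regularity, we reduce the factor of \cite{MPR} to $\log n$,
for all separately Lipschitz functions, and show that this is optimal.
We know of no earlier example where exponential absolute regularity
fails to give exponential large deviations. As far as we know,
\eqref{eq_answer} is new even for sums.

\bigskip

\textbf{Outline of the article:} The usual approach estimates the
increments of the martingale $\E(K|\cF_k)$. We do not estimate them.
We only use that this martingale stays close to a path whose $k$-th
step is at most $L_k$. Section~\ref{sec_variance} presents this idea
in its simplest form, for the variance. Section~\ref{sec_poly} deals
with a fixed moment, and Section~\ref{sec_general} finds the
dependence on the moment. Exponential tails are examined in
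Section~\ref{sec_exp}, and the lower bounds are proved in
Section~\ref{sec_optimal}. Section~\ref{sec_appli} applies the results
to dynamical systems. A convolution estimate is postponed to the
appendix.

The letters $c$ and $C$ stand for positive constants whose values may
change. They are universal, except in Corollary~\ref{cor_tails}(2) and
in Sections~\ref{sec_exp} and~\ref{sec_appli}, where they may depend on
the process. They never depend on $n$ or $K$.

\section{Cuts and the variance}\label{sec_variance}

Throughout, $\cX$ is a standard Borel space, and the distance
$d\leq1$ and the observables are measurable. Processes are indexed by
$\Z$; a finite or one-sided sequence is completed by a constant. We
put $L_j=0$ for $j\notin[0,n)$.

\subsection{Cutting a process}

\begin{definition}\label{def_cut}
Let $\delta=(\delta_i)_{i\in\Z}$ be a random element of $[0,1]^\Z$
with $\delta_0=1$, and let $R=\sum_i\delta_i$. The process $X$ can be
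cut at cost $R$ if, on some extension of the probability space, there
are an increasing filtration $(\cF_k)$ and, for each $k\in\Z$, a
process $X^k$ and a copy $\delta^k$ of $\delta$, such that
\begin{enumerate}
\item $(X^k_j)_{j<k}$ is $\cF_k$-measurable and distributed as
$(X_j)_{j<k}$;
\item $(X^k_j)_{j\geq k}$ is independent of $\cF_k$ and distributed as
$(X_j)_{j\geq k}$;
\item $d(X_j,X^k_j)\leq\delta^k_{j-k}$ for all $j$.
\end{enumerate}
We write $R_k=\sum_i\delta^k_i$ for the cost of the cut at $k$.
\end{definition}

The process $X$ need not be adapted to the filtration. This is what
makes the definition suitable for invertible systems.

\begin{lem}\label{lem_beta}
A process that mixes at rate $(\beta_n)$ can be cut at a cost $R$ with
$\Proba(R>n)=\beta_n$.
\end{lem}
\begin{proof}
Let $\cF_k=\sigma(X_j:j<k)$, and $X^k_j=X_j$ for $j<k$. We use the
maximal coupling theorem of Goldstein \cite{Gold} and Berbee
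\cite{Berbee}, see also \cite[Chapter 5]{Rio17}. From $X$ and an
independent uniform variable, it produces a copy $(X^k_j)_{j\geq k}$
of $(X_j)_{j\geq k}$, independent of $\cF_k$, such that for all
$m\geq k$
\begin{equation}\label{eq_maximal}
 \Proba(X^k_j\neq X_j\text{ for some }j\geq m)
 =\beta\bigl((X_j)_{j<k},(X_j)_{j\geq m}\bigr).
\end{equation}
Let $\tau_k$ be the least $m\geq0$ such that $X^k$ and $X$ agree on
$[k+m,\infty)$. Then $\Proba(\tau_k+1>n)\leq\beta_n$. With more
independent randomness, choose an integer $R_k\geq\tau_k+1$ whose tail
is exactly $\beta_n$. Take for $\delta^k$ the indicator of $[0,R_k)$.
\end{proof}

From now until the end of Section~\ref{sec_exp}, $X$ is a process that
can be cut at cost $R$, and $(\beta_n)$ is any rate with
$\Proba(R>n)\leq\beta_n$.

\subsection{The variance}

\begin{thm}\label{thm_variance}
Every separately Lipschitz function of $n$ variables satisfies
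\[
 \Var K(X)\leq C\,\E\min(R,n)\,\norm{L}^2.
\]
In particular, \eqref{eq_poly} holds with moment $2$ as soon as
$\sum\beta_n<\infty$.
\end{thm}

We first introduce notation that will be used in the next three
sections as well. Assume that $Y=K(X)$ has mean zero. Let
\[
 K_k(x)=\E K(x_0,\dotsc,x_{k-1},X_k,\dotsc,X_{n-1}),\qquad
 G_k=K_k(X),\qquad M_k=K_k(X^k).
\]
In $K_k$ the future is integrated against its \emph{unconditional}
law. Therefore
\[
 G_0=0,\qquad G_n=Y,\qquad |G_{k+1}-G_k|\leq L_k.
\]
By Definition~\ref{def_cut}, $M_k=\E(K(X^k)|\cF_k)$, so that
$B_k=K(X^k)-M_k$ has conditional mean zero given $\cF_k$. With
$\Delta_k=\sum_jL_j\delta^k_{j-k}$, we have
\begin{equation}\label{eq_Delta}
 L_k\leq\Delta_k,\qquad |Y-K(X^k)|\leq\Delta_k,\qquad
 |G_k-M_k|\leq\Delta_k.
\end{equation}
For $p\geq2$, define $J_p$ by
\[
 J_p^p=\sum_kL_k\,\E\Delta_k^{p-1}.
\]

The path $G$ has small steps but may not be adapted, while $M$ is
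adapted but may have large steps. We get both properties by chasing $M$
at bounded speed:
\[
 F_0=0,\qquad F_{k+1}=F_k+2L_k\sgn(M_k-F_k).
\]
Then $F_{k+1}$ is $\cF_k$-measurable. Let $e_k=|F_k-G_k|$ and
$D_k=e_k+2\Delta_k$. By \eqref{eq_Delta},
\begin{equation}\label{eq_YFB}
 |Y-F_k-B_k|\leq D_k.
\end{equation}

\begin{lem}\label{lem_chase}
For all $p\geq2$, we have
$\E e_n^p+\sum_kL_k\,\E D_k^{p-1}\leq (CJ_p)^p$.
\end{lem}
\begin{proof}
Suppose that $e_k>3\Delta_k$. Then $M_k-F_k$ has the sign of
$G_k-F_k$, and $e_k>3L_k$. Hence $e_{k+1}\leq e_k-L_k$, which gives
$e_{k+1}^p\leq e_k^p-L_ke_k^{p-1}$. If instead $e_k\leq3\Delta_k$, then
$e_{k+1}\leq e_k+3L_k\leq6\Delta_k$. In both cases,
\[
 e_{k+1}^p-e_k^p+L_ke_k^{p-1}\leq(3p+1)L_k(6\Delta_k)^{p-1}.
\]
Sum over $0\leq k<n$, use $e_0=0$, and take expectations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_variance}]
Let $Z_k=F_{k+1}-F_k$. Telescoping $(Y-F_k)^2$, we get
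\[
 Y^2=e_n^2+\sum_k\bigl(2Z_k(Y-F_k)-Z_k^2\bigr).
\]
Since $Z_k$ is $\cF_k$-measurable, $\E(Z_kB_k)=0$. Hence
\eqref{eq_YFB} and Lemma~\ref{lem_chase} give
\[
 \E Y^2\leq\E e_n^2+4\sum_kL_k\E D_k\leq CJ_2^2
 =C\sum_{j,k}L_jL_k\,\E\delta_{j-k}
 \leq C\norm L^2\sum_{|i|<n}\E\delta_i .
\]
Finally, $\sum_{|i|<n}\delta_i\leq2\min(R,n)$.
\end{proof}

\section{Polynomial tails}\label{sec_poly}

\begin{thm}\label{thm_poly}
For every $q>1$ and every separately Lipschitz function $K$,
\[
 \norm{K(X)-\E K(X)}_{2q}^2\leq C^q\frac{q}{q-1}\,W_q\norm L^2.
\]
In particular, if $\beta_n=O(n^{-q})$ then \eqref{eq_poly} holds with
moment $2q$.
\end{thm}

Note that a weak moment of the cost gives a strong moment of $K$.

Fix the number $n$ of variables, and let $\Theta_p$ be the supremum of
$\norm{K(X)-\E K(X)}_p$ over all $K$ with $\norm L\leq1$. It is at
most $\sqrt n$, hence finite. We want bounds that do not involve $n$.
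The next lemma passes from one moment to a higher one. Its proof is a
variant of Burkholder's good-$\lambda$ method \cite{Burk}. The
difficulty is that the cost of a cut at a stopping time is not
controlled by $R$. It is overcome by averaging over the level at which
one stops.

\begin{lem}\label{lem_bootstrap}
If $\norm L\leq1$, $p\geq2$ and $r\geq1$, then
$\norm Y_p\leq C^{1+p/r}\Theta_r+CJ_p$.
\end{lem}
\begin{proof}
Let $F^*=\max_{k\leq n}|F_k|$. For $0<y<F^*$, let $k(y)$ be the first
$k$ with $|F_{k+1}|>y$. The event $\{y<F^*,\ k(y)=k\}$ belongs to
$\cF_k$. On this event $|F_k|\leq y<|F_k|+2L_k$. In particular, the
set $\{y:k(y)=k\}$ has length at most $2L_k$. Moreover, \eqref{eq_YFB}
and $2L_k\leq D_k$ give
\begin{equation}\label{eq_level}
 \bigl||Y|-y\bigr|\leq|B_{k(y)}|+2D_{k(y)}.
\end{equation}

Let $S$ be the set of $y\in(0,F^*)$ with $||Y|-y|\geq y/2$. It only
omits the interval $(2|Y|/3,2|Y|)$, so it contains either $(0,F^*/6)$
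or $(F^*/2,F^*)$. Therefore
\[
 (F^*/6)^p\leq\int_Spy^{p-1}\dd y.
\]
By \eqref{eq_level}, each $y\in S$ satisfies $y\leq8D_{k(y)}$ or
$y\leq4|B_{k(y)}|$. The levels of the first kind contribute at most
$\sum_k2L_k\,p(8D_k)^{p-1}$ to the integral. The expectation of this
sum is at most $(CJ_p)^p$, by Lemma~\ref{lem_chase}.

Given $\cF_k$, the variable $B_k$ is a centered separately Lipschitz
function of a copy of $(X_j)_{j\geq k}$. Hence
$\E(|B_k|^r|\cF_k)\leq\Theta_r^r$, and
\[
 \Proba\bigl(y<F^*,\ y\leq4|B_{k(y)}|\bigr)
 \leq(4\Theta_r/y)^r\,\Proba(y<F^*).
\]
The factor $(4\Theta_r/y)^r$ is at most $6^{-p}/2$ when $y$ exceeds
$y_0=4\Theta_r(2\cdot6^p)^{1/r}$. Altogether,
\[
 \E(F^*/6)^p\leq(CJ_p)^p+y_0^p+\tfrac12\E(F^*/6)^p.
\]
As $F^*$ is bounded, this yields $\norm{F^*}_p\leq C(J_p+y_0)$. We
conclude with $|Y|\leq F^*+e_n$ and Lemma~\ref{lem_chase}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_poly}]
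Lemma~\ref{lem_J} in the appendix states that
$J_{2q}^2\leq C\frac q{q-1}W_q$ when $\norm L\leq1$. Consequently, for
all $q>1$ and $r\geq1$,
\begin{equation}\label{eq_bootstrap}
 \Theta_{2q}^2\leq C^{1+q/r}\Theta_r^2+C\frac q{q-1}W_q.
\end{equation}
Take $r=2$. By Theorem~\ref{thm_variance}, $\Theta_2^2\leq C\E R$, and
\[
 \E R\leq\sum_{i\geq0}\beta_i
 \leq\int_0^\infty\min\bigl(1,(W_q/t)^q\bigr)\dd t=\frac q{q-1}W_q.
 \qedhere
\]
\end{proof}

\section{Arbitrary tails}\label{sec_general}

Together with Lemma~\ref{lem_beta}, the following theorem gives the
upper bound in \eqref{eq_answer}.

\begin{thm}\label{thm_main}
Let $X$ be a process that can be cut at a cost $R$ with
$\Proba(R>n)\leq\beta_n$. For every $q>1$ and every separately
Lipschitz function $K$,
\[
 \norm{K(X)-\E K(X)}_{2q}^2
 \leq C\Bigl(\frac q{q-1}W_q+q\Lambda_q\Bigr)\norm L^2,
\]
where $C$ is a universal constant.
\end{thm}

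\begin{cor}\label{cor_tails}
Write $Y=K(X)-\E K(X)$.
\begin{enumerate}
\item If $\Lambda_\infty<\infty$, then
$\E e^Y\leq\exp(C\Lambda_\infty\norm L^2)$.
\item Assume that $\beta_n=O(e^{-an^\gamma})$ for some $a>0$. Then
$\Proba(|Y|>t\norm L)$ is at most $2\exp(-ct^{2\gamma})$ if
$0<\gamma<1$, and at most $2\exp(-ct^2/\log(2+t))$ if $\gamma=1$.
\end{enumerate}
\end{cor}
\begin{proof}
By monotonicity, $n+1\leq\Lambda_\infty\log(e/\beta_n)$. This gives
$W_q\leq q\Lambda_\infty$, so
$\norm Y_{2q}^2\leq Cq\Lambda_\infty\norm L^2$ for $q\geq2$. For a
centered variable, this is equivalent to (1). In (2), the quantity
$W_q+q\Lambda_q$ is $O(q^{1/\gamma})$ if $\gamma<1$ and $O(q\log q)$ if
$\gamma=1$. Apply Markov's inequality and optimize over $q$.
\end{proof}

To prove the theorem, we cut the variables in two groups of comparable
weight. This bounds the moment $p$ by moments of order about $p/2$.
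Doubling arguments have been used for sums in \cite{BD,MPR}. Since the
step is repeated about $\log p$ times, it must not lose any constant
factor, and the normalization below is chosen for this purpose.

\subsection{One cut}

For integers $j\geq1$ and real $p\geq1$, let
\[
 c_j=\biggl(\frac{\sqrt{j!}}{(j+1)^2}\biggr)^{1/j},\qquad
 v_p=\max_{1\leq j\leq p}\frac{\Theta_j^2}{c_j^2}.
\]
Note that $c_j^2/j$ is bounded above and below. Let
$\theta=e^{-1/144}$. Given an integer $p\geq2$, put
\begin{equation}\label{eq_wt}
 w=\max(v_{3p/4},\theta v_p),\qquad t=c_p\sqrt w.
\end{equation}

\begin{lem}\label{lem_product}
There is a universal integer $p_0\geq2$ with the following property.
Suppose that $\norm L^2\leq m$, and that both $\sum_{j<k}L_j^2$ and
$\sum_{j\geq k}L_j^2$ are at most $2m/3$. Then, for all integers
$p\geq p_0$,
\[
 \E|K(X^k)-\E K(X^k)|^p\leq p^{-5/4}(t\sqrt m)^p.
\]
\end{lem}
\begin{proof}
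Choose $u\in[1/3,2/3]$ such that the two sums are at most $um$ and
$(1-u)m$. We have $K(X^k)-\E K(X^k)=A+B_k$ with $A=M_k-\E M_k$. By
Definition~\ref{def_cut},
\[
 \E|A|^j\leq(um)^{j/2}\Theta_j^j,\qquad
 \E(|B_k|^j|\cF_k)\leq((1-u)m)^{j/2}\Theta_j^j.
\]
Moreover, $\Theta_j^j\leq\sqrt{j!}\,(j+1)^{-2}v_j^{j/2}$, where powers
with exponent $0$ are read as $1$. Expanding $(|A|+|B_k|)^p$ and
writing $b_j=\binom pju^j(1-u)^{p-j}$, we obtain
\[
 \E|A+B_k|^p\leq m^{p/2}\sqrt{p!}\,\sum_{j=0}^p\sqrt{b_j}\,
 \frac{v_j^{j/2}\,v_{p-j}^{(p-j)/2}}{(j+1)^2(p-j+1)^2}.
\]
Since $\sum\sqrt{b_j}\leq\sqrt{p+1}$, the indices $j\in[p/4,3p/4]$
contribute at most $Cp^{-7/2}w^{p/2}$ to the sum. For the other
indices, $|j-up|\geq p/12$, so $b_j\leq e^{-p/72}$ by Hoeffding's bound
on the binomial law. They contribute at most
$(p+1)e^{-p/144}v_p^{p/2}\leq(p+1)e^{-p/288}w^{p/2}$. As
$\sqrt{p!}=(p+1)^2c_p^p$, we get
$\E|A+B_k|^p\leq Cp^{-3/2}(t\sqrt m)^p$.
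\end{proof}

Before cutting, we freeze the variables with a large Lipschitz
constant, as in \cite[Section 3]{CG}. With the right threshold, the
error this creates is compensated by the decrease of $\norm L$.

\begin{lem}\label{lem_freeze}
Let $\norm L\leq1$ and $p\geq p_0$. Let $N$ be an integer with
$1\leq N\leq p^{5/4}$ and $768N\leq t^2$. There are an interval $I$ of
$N$ integers and a random variable $V\geq0$ with $\norm V_p\leq t$
such that
\[
 |K(X)-\E K(X)|\leq V+\frac8t\Bigl(\min_{k\in I}R_k+\E R\Bigr).
\]
\end{lem}
\begin{proof}
Let $\ell=8/t$, and let $m_0$ be the sum of $L_j^2$ over the indices
with $L_j>\ell$. Replacing the corresponding variables by a fixed
point of $\cX$, we get a function $K'$ with constants $L'_j\leq\ell$,
and $|K-K'|\leq m_0/\ell=m_0t/8$. Let $m=\max(1-m_0,1/2)$. Then
$\norm{L'}^2\leq m$ and $\sqrt m+m_0/4\leq1$.

Choose $k_*$ such that the sums of $(L'_j)^2$ over $j<k_*$ and over
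$j>k_*$ are both at most $m/2$, and let $I=\{k_*+1,\dotsc,k_*+N\}$.
Since $N\ell^2\leq1/12\leq m/6$, Lemma~\ref{lem_product} applies to
$K'$ at every $k\in I$. Let
\[
 V=\max_{k\in I}|K'(X^k)-\E K'(X^k)|+m_0t/4.
\]
Then $\norm V_p\leq(Np^{-5/4})^{1/p}t\sqrt m+m_0t/4\leq t$. The stated
inequality follows from $|K'(X)-K'(X^k)|\leq\ell R_k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_main}}

For $q\leq4p_0$, the result is contained in Theorem~\ref{thm_poly}. We
assume that $q>4p_0$.

Call an integer $p$ a \emph{record} if $\Theta_p^2=c_p^2v_p$. For a
record $p\geq p_0$, we have $\theta\Theta_p^2\leq t^2\leq\Theta_p^2$.
If $t^2\geq768$, Lemma~\ref{lem_freeze} with $N=1$ gives
$\Theta_p\leq t+16\norm R_p/t$, and therefore
\[
 \Theta_p^2-t^2\leq C\norm R_p.
\]
This also holds if $t^2<768$, since $R\geq1$. Dividing by $c_p^2$, we
get $v_p\leq w+C\norm R_p/p$. Whichever term realizes the maximum in
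\eqref{eq_wt}, it follows that
\begin{equation}\label{eq_recursion}
 v_p\leq v_{3p/4}+C\norm R_p/p.
\end{equation}

Let $r=\lfloor q/4\rfloor\geq p_0$. Each value $v_s$ equals $v_p$ for
some record $p\leq s$. Iterating \eqref{eq_recursion}, we find integers
$r\geq r_1>r_2>\dotsb$, with $r_{i+1}\leq3r_i/4$, such that
$v_r\leq v_{p_0}+C\sum_i\norm R_{r_i}/r_i$. Theorem~\ref{thm_poly},
applied with the rate $\Proba(R>n)$, gives
$v_{p_0}\leq C\norm R_{p_0}$. Moreover,
$\norm R_p/p\leq4\sum_{p\leq j<2p}\norm R_j/j^2$, and an integer
belongs to at most three of the intervals $[r_i,2r_i)$. Hence
\[
 v_r\leq C\sum_{1\leq j\leq q/2}\frac{\norm R_j}{j^2}
 \leq C\sum_{i\geq0}\ \sum_{1\leq j\leq q/2}\frac{\beta_i^{1/j}}{j^2},
\]
where we used $R\leq\sum_{i\geq0}1_{R>i}$.

We now apply the elementary bound
$\sum_{j\geq1}j^{-2}e^{-s/j}\leq C/(1+s)$, valid for $s\geq0$. It shows
that the indices $i$ with $\beta_i\geq e^{-q}$ contribute at most
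$C\Lambda_q$. For the other indices,
$\beta_i^{1/j}\leq\beta_i^{3/(2q)}e^{-q/(4j)}$ when $j\leq q/2$, so
they contribute at most
\[
 \frac Cq\sum_i\beta_i^{3/(2q)}
 \leq\frac Cq\int_0^\infty\min\bigl(1,(W_q/s)^{3/2}\bigr)\dd s
 \leq\frac{CW_q}q.
\]
Thus $\Theta_r^2\leq Cqv_r\leq C(q\Lambda_q+W_q)$. Since $q/r\leq8$,
inequality \eqref{eq_bootstrap} concludes the proof. \qed

\section{Exponential tails}\label{sec_exp}

In this section we assume that $\E e^{aR}<\infty$ for some $a>0$.
Corollary~\ref{cor_tails} then misses the Gaussian bound by a
logarithm. We show first that this loss only affects very large
deviations, and then give a condition under which it does not occur.

\subsection{A Bernstein inequality}

\begin{thm}\label{thm_bernstein}
For every separately Lipschitz function $K$ of $n$ variables and every
$t>0$,
\[
 \Proba(|K(X)-\E K(X)|>t)\leq
 2\exp\biggl(-\frac{c\,t^2}{\norm L^2+t\log(2n)\max_jL_j}\biggr).
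\]
\end{thm}
\begin{proof}
Let $h=\lceil\log_2n\rceil+1$. We will show that
$\log\E e^Y\leq C\norm L^2$ whenever $\max L_j\leq a/(16h)$. The
theorem follows by applying this to multiples of $K$ and using
Chernoff's bound.

For an interval $I$, let $\Psi_I(\lambda)$ be the supremum of
$\lambda^{-1}\log\E e^{\lambda(K'(X)-\E K'(X))}$ over the functions
$K'$ of $(x_j)_{j\in I}$ with constants $(L_j)_{j\in I}$. For
$1\leq i\leq h$, let $\epsilon_i=(2^{-i/2}+1/h)/8$. For
$0\leq i\leq h$, define $\lambda_i$ by
$1/\lambda_i=1-\sum_{i<l\leq h}\epsilon_l$. Then $\lambda_h=1$ and
$\lambda_0\leq2$.

Let $I$ have length $2^i$, with halves $I'$ and $I''$, and let
$k=\min I''$. For $K'$ as above, let $U$ be $K'(X)-K'(X^k)$ minus its
mean. Then $|U|\leq\Delta_k+\E\Delta_k$ and
$\Delta_k/\epsilon_i\leq aR_k/2$. From $e^x\leq1+x+x^2e^{|x|}$ we get
\[
 \log\E e^{U/\epsilon_i}\leq C\epsilon_i^{-2}z_k,\qquad
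 \text{where } z_k=\E(\Delta_k^2e^{aR_k/2}).
\]
The two halves of $X^k$ are independent. Hence H\"older's inequality,
with $1/\lambda_i=1/\lambda_{i-1}+\epsilon_i$, gives
\begin{equation}\label{eq_Psi}
 \Psi_I(\lambda_i)\leq\Psi_{I'}(\lambda_{i-1})+\Psi_{I''}(\lambda_{i-1})
 +C2^{i/2}z_k.
\end{equation}
By Young's convolution inequality,
$\sum_{k\in\Z}z_k\leq\E(R^2e^{aR/2})\norm L^2\leq C\norm L^2$.

For $0\leq s<2^{h-1}$, the interval $[-s,2^h-s)$ contains $[0,n)$.
Apply \eqref{eq_Psi} along its dyadic subdivision, down to singletons,
for which $\Psi_{\{j\}}(\lambda_0)\leq L_j^2$ by Hoeffding's lemma. A
given $k$ is the midpoint of an interval of length $2^i$ for a
proportion at most $2^{1-i}$ of the shifts $s$. Averaging over $s$, we
obtain
\[
 \log\E e^Y\leq\norm L^2+C\sum_i2^{-i/2}\sum_kz_k\leq C\norm L^2.
 \qedhere
\]
\end{proof}

\subsection{Removing the logarithm}

\begin{thm}\label{thm_cheap}
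Assume moreover that, for some $r$ and all intervals $I$ of integers,
\begin{equation}\label{eq_cheap}
 \Proba(R_k>r\text{ for all }k\in I)\leq Ce^{-c|I|}.
\end{equation}
Then $X$ satisfies the exponential concentration inequality
\eqref{eq_gauss}.
\end{thm}

Condition \eqref{eq_cheap} plays the role of the exponential tail of a
Young tower. It requires no independence between successive waiting
times.

\begin{proof}
It suffices to bound $v_p$ independently of $p$ and $n$. Let
$p\geq p_0$ be a record with $w\geq1$, in the notation \eqref{eq_wt}.
We may take an exponential rate $(\beta_n)$, so that $W_p\leq Cp$. Then
\eqref{eq_bootstrap} gives $\Theta_{2p}\leq C_1t$. Fix an integer $N_0$,
independent of $p$, such that the probability in \eqref{eq_cheap} is at
most $(2C_1)^{-2p}$ when $|I|=N_0p$.

If $p$ and $w$ are larger than suitable constants,
Lemma~\ref{lem_freeze} applies with $N=N_0p$. Let $\norm L\leq1$.
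Outside the event in \eqref{eq_cheap}, we have $|Y|\leq V+C/t$. On this
event, we use the Cauchy--Schwarz inequality and $\norm Y_{2p}\leq
C_1t$. This gives
\[
 \Theta_p^p\leq(t+C/t)^p+(t/2)^p.
\]
Since $t^2\geq cp$, we get $\Theta_p\leq(1+C/p)t$, that is,
$v_p\leq(1+C/p)w$. For large $p$ this rules out $w=\theta v_p$, so
$v_p\leq(1+C/p)v_{3p/4}$.

For the remaining records, either $w$ or $p$ is bounded. Then $v_p$ is
bounded, by \eqref{eq_wt} or by Theorem~\ref{thm_poly}. The product of
the factors $1+C/p$ along a geometrically decreasing sequence of
integers is bounded, and the result follows.
\end{proof}

\section{Optimality}\label{sec_optimal}

In this section $\cX=\{0,1\}$, and $S_I=\sum_{j\in I}X_j$. The first
theorem gives the lower bound in \eqref{eq_answer}.

\begin{thm}\label{thm_lower}
For every rate $(\beta_n)$, there is a process mixing at this rate such
that, for all $q\geq1$,
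\[
 \sup_I\frac{\norm{S_I-\E S_I}_{2q}^2}{|I|}\geq c\,(W_q+q\Lambda_q),
\]
where $I$ runs over finite intervals. If $\Lambda_\infty=\infty$, this
process does not satisfy \eqref{eq_gauss}.
\end{thm}

This process is not stationary, and we do not know whether it can be
made stationary for every rate. In the main case it can.

\begin{thm}\label{thm_stationary}
There is a stationary process with $\beta_n(X)\leq e^{-n}$ and
$\E X_0\leq1/2$ such that
$\Proba(X_1=\dotsb=X_n=1)\geq e^{-Cn/\log n}$ for all $n\geq2$.
\end{thm}

In particular, the logarithms in Corollary~\ref{cor_tails} and
Theorem~\ref{thm_bernstein} cannot be replaced by functions of smaller
order. Both theorems are consequences of the following construction.

\begin{prop}\label{prop_runs}
Let $(\beta_n)$ be a rate, and let $q\geq1$ satisfy
$\beta_2\geq e^{-q}$. There is a random word
$(X_0,\dotsc,X_{N-1})$, mixing at this rate, such that
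\[
 N\geq cq(\Lambda_q-2),\qquad \max_j\E X_j\leq\beta_2/2,\qquad
 \Proba(X_0=\dotsb=X_{N-1}=1)\geq e^{-160q}.
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm_lower}]
A concatenation of independent words that mix at rate $(\beta_n)$ mixes
at the same rate, since at most one word meets both sides of a gap. It
is therefore enough to exhibit a countable family of suitable words.

First, repeat $n+1$ times a single Bernoulli variable of mean
$\beta_n/2$. This word mixes at the required rate, and the ratio in the
theorem is at least $(n+1)\beta_n^{1/q}/8$. This accounts for $W_q$.

If $\Lambda_q\leq4$, take $\lceil q\rceil$ independent fair bits. The
ratio is at least $q/16$. If $\Lambda_q>4$, then $\beta_2\geq e^{-q}$,
and we take the word given by Proposition~\ref{prop_runs} for
$\lceil q\rceil$. Its sum exceeds its mean by at least $N/2$ with
probability at least $e^{-320q}$. The ratio is thus at least
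$cN\geq cq\Lambda_q$.

Finally, \eqref{eq_gauss} would bound the ratio by a multiple of $q$,
while $\Lambda_q\to\Lambda_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_stationary}]
For a large integer $h$, apply Proposition~\ref{prop_runs} with $q=h^2$
and $\beta_g=e^{-2\max(g,h)}$ for $g\geq1$. Here
$\Lambda_q\geq c\log h$. After shortening, we get a word of length
$N_h=\lfloor ch^2\log h\rfloor$. Its mixing coefficients are at most
$e^{-g-h}$, its letters have mean at most $e^{-h}$, and it consists of
ones with probability at least $e^{-160h^2}$.

Fix $h_0$ so large that $\sum_{h\geq h_0}N_he^{-h}\leq1/2$. For every
$h\geq h_0$ and every $s\in\Z$, place an independent copy of the $h$-th
word on $[s,s+N_h)$. Let $X_j$ be the maximum of all letters placed at
$j$. This process is stationary, and $\E X_0\leq1/2$. The coefficient
$\beta$ is subadditive over independent pairs, and at most $N_h$ copies
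of the $h$-th word meet both sides of a given gap. Hence
$\beta_g(X)\leq\sum_hN_he^{-g-h}\leq e^{-g}$. Given $n$, the least
$h\geq h_0$ with $N_h\geq n$ satisfies $h^2\leq Cn/\log n$. The copy of
this word placed at $s=1$ gives the lower bound.
\end{proof}

The rest of this section proves Proposition~\ref{prop_runs}. We build
laws $\nu_k$ on words of length $2^k$, giving probability $e^{-a_k}$ to
the word $\one$ made of ones. Joining two independent words doubles
$a_k$. We do slightly better by adding a signed measure that becomes
invisible as soon as one block of a certain length is hidden. This is
the classical device for making $m$ dependent variables any $m-1$ of
which are independent. The work is to use it at all scales while
keeping the measure positive.

\subsection{The parameters}

Let $s_j=20\log(e/\beta_{2^{j+1}})\in[20,\infty]$ for $j\geq0$. This
sequence is nondecreasing and tends to infinity. Put $a_0=s_0$ and
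$j(0)=0$, and call $0$ a restart. For $k\geq1$, let $j(k)$ be the
largest $j\leq k$ with $s_j\leq a_{k-1}$.
\begin{itemize}
\item If $j(k)=k$, we call $k$ a \emph{restart} and put $a_k=s_k$.
\item Otherwise, we put $a_k=2a_{k-1}-\gamma_k$, where
$\gamma_k=a_{j(k)}/20$ if $j(k)>j(k-1)$, and $\gamma_k=0$ if not.
\end{itemize}
The following facts are checked together by induction. We have
$a_k\geq s_{j(k)}\geq20$, so $j(k)$ is well defined and nondecreasing.
In particular, $j(k)$ is at least the last restart up to $k$. If $k$ is
not a restart, then $a_{j(k)}\leq a_{k-1}$, and so
$a_k\geq1.95\,a_{k-1}$. It follows that $a_k\to\infty$. Moreover,
$a_k\leq2a_{k-1}$ in all cases, so $y_k=2^k/a_k$ is nondecreasing.

Let $k$ be a level that is not a restart, and $j=j(k)$. The nonzero
$\gamma_l$ with $j<l\leq k$ are numbers $a_i/20$, for distinct indices
$i$ between the last restart and $j$. Summing a geometric series, we
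get
\begin{equation}\label{eq_gamma}
 \sum_{j<l\leq k}\gamma_l\leq a_j/8,\qquad\text{and hence}\qquad
 a_k\geq2^{k-j}(a_j-a_j/8)\geq17\cdot2^{k-j}.
\end{equation}

\begin{lem}\label{lem_level}
There is a level $k$ with $a_k\leq160q$ and $2^k\geq cq(\Lambda_q-2)$.
\end{lem}
\begin{proof}
We first show by induction that
\begin{equation}\label{eq_y}
 \sum_{i\leq j(k)}2^i/s_i\leq160\,y_k.
\end{equation}
This is clear for $k=0$, and the step is trivial if $j(k)=j(k-1)$.
Suppose that $j=j(k)>j(k-1)$. An index $i$ with $j(k-1)<i\leq k-1$
satisfies $s_i>a_{k-2}\geq a_{k-1}/2$. Hence the new terms with $i<k$
add up to at most $4\cdot2^{j}/a_{k-1}$. If $k$ is not a restart, there
is no other new term, and
\[
 y_k-y_{k-1}=y_{k-1}\frac{\gamma_k}{a_k}
 \geq y_j\frac{a_j}{40a_{k-1}}=\frac{2^j}{40a_{k-1}}.
\]
If $k$ is a restart, then $a_k=s_k\leq a_{k-1}$. The new terms add up
to at most $5y_k$, while $y_k-y_{k-1}\geq y_k/2$. This proves
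\eqref{eq_y}.

Let $Q=20(q+1)$, so that $a_0\leq Q$. Choose $k$ such that $k-2$ is the
last level with $a_{k-2}\leq Q$. Then $Q<a_k\leq4Q\leq160q$. Consider
an index $i$ with $s_i\leq Q$. If $i>k$, then $s_i<a_{i-1}$, so $i$
would be a restart with $a_i\leq Q$, which is impossible. Hence
$i\leq k$, and $i\leq j(k)$ because $s_i<a_{k-1}$. Grouping the terms
of $\Lambda_q$ with index in $[2^{i+1},2^{i+2})$, we obtain
\[
 \Lambda_q-2\leq40\sum_{i\,:\,s_i\leq Q}2^i/s_i\leq Cy_k\leq C2^k/q.
 \qedhere
\]
\end{proof}

\subsection{The measures}

Write $p_k=e^{-a_k}$, and let $[u]$ denote the point mass at a word
$u$. If $k$ is a restart, let $\nu_k=p_k[\one]+(1-p_k)[\mathbf 0]$.
Otherwise, with $j=j(k)$, let
\begin{equation}\label{eq_nu}
 \nu_k=\nu_{k-1}\otimes\nu_{k-1}+\sigma_k,\qquad
 \sigma_k=(p_k-p_{k-1}^2)\,\bigl([\one]-\nu_j^\circ\bigr)^{\otimes2^{k-j}},
\end{equation}
where $\nu_j^\circ$ is $\nu_j$ conditioned on the complement of
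$\{\one\}$. Note that $p_k=e^{\gamma_k}p_{k-1}^2$. By induction,
$\nu_k$ has total mass $1$ and gives mass $p_k$ to $\one$.

\begin{lem}\label{lem_positive}
If $k$ is not a restart, then
$\nu_k\geq e^{-\gamma_k}\nu_{k-1}\otimes\nu_{k-1}$. In particular, all
the $\nu_k$ are probability measures.
\end{lem}
\begin{proof}
We argue by induction on $k$. There is nothing to prove if
$\gamma_k=0$, so we may assume $\gamma_k\geq1$. Let $j=j(k)$, and for
$j\leq i\leq k$ put
\[
 \kappa_i=\tfrac12\exp\Bigl(a_j-2\sum_{j<l\leq i}\gamma_l\Bigr).
\]
By \eqref{eq_gamma}, $\kappa_i\geq2$. A \emph{pattern of level $i$ with
$r$ holes} is a product $\pi$ of $2^{i-j}$ measures on words of length
$2^j$, of which $r$ are equal to $\nu_j^\circ$ and the others to
$[\one]$. We claim that $\nu_i\geq p_i\kappa_i^r\pi$ for $j\leq i<k$.

This is clear if $r=0$. It holds for $i=j$ and $r=1$ because
$1-p_j\geq1/2$. Assume it at level $i-1$, with $j<i\leq k$, and let
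$\pi$ have level $i$ and $r\geq1$ holes. Then
\begin{equation}\label{eq_pattern}
 \nu_{i-1}\otimes\nu_{i-1}\geq p_{i-1}^2\kappa_{i-1}^r\pi
 =e^{(2r-1)\gamma_i}p_i\kappa_i^r\pi\geq e^{\gamma_i}p_i\kappa_i^r\pi.
\end{equation}
If $i<k$, the lemma at level $i$ gives the claim at level $i$.

For $i=k$, \eqref{eq_pattern} shows that
$\nu_{k-1}\otimes\nu_{k-1}\geq2p_k\pi$ for every pattern with a hole.
Distinct patterns have disjoint supports. The measure $\sigma_k$ is a
combination of them with coefficients of modulus at most $p_k$, and the
pattern without holes has a positive coefficient. Therefore
$\nu_k\geq\frac12\nu_{k-1}\otimes\nu_{k-1}$, and
$1/2\geq e^{-\gamma_k}$.
\end{proof}

\begin{lem}\label{lem_mixes}
A word of law $\nu_k$ mixes at rate $(\beta_n)$, and its letters have
mean at most $\beta_2/2$.
\end{lem}
\begin{proof}
Let $k_0$ be the last restart up to $k$. Each $\sigma_l$ has at least
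two factors of zero mass, so it does not affect the law of a single
letter. The letters thus have mean $p_{k_0}\leq e^{-s_0}\leq\beta_2/2$.

Fix two sites $u<u+g$, and consider the law of the letters outside the
open interval $(u,u+g)$. Expand $\nu_k$ by \eqref{eq_nu}, then expand
the factor $\nu_{k-1}$ containing both sites if there is one, and so
on. Each step produces an error term $\sigma_l$, tensored with a
probability measure. By \eqref{eq_gamma}, its total variation norm is
at most $2^{2^{l-j(l)}}p_l\leq e^{-a_l/2}$. If we reach a factor
$\nu_{k_0}$ containing both sites, we replace it by $[\mathbf 0]$, with
an error $2p_{k_0}\leq e^{-a_{k_0}/2}$. This can only happen if
$g<2^{k_0}=2^{j(k_0)}$. What remains is a probability measure under
which the two sides are independent.

If $g\geq2^{j(l)+1}$, the interval $(u,u+g)$ contains one of the blocks
that carry the factors of $\sigma_l$. This error term then vanishes
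when the hidden letters are summed out. Hence all the levels $l$ that
contribute, including $k_0$, satisfy $g<2^{j(l)+1}$, and so
\[
 a_l\geq s_{j(l)}\geq20\log(e/\beta_g).
\]
As $a_l$ grows geometrically from $k_0$ to $k$, the total error is at
most $2(\beta_g/e)^{10}$. A law within $\eta$ of a product law is
within $3\eta$ of the product of its own marginals. The mixing
coefficient is therefore at most $\beta_g$.
\end{proof}

Proposition~\ref{prop_runs} follows from Lemmas~\ref{lem_level},
\ref{lem_positive} and~\ref{lem_mixes}, with $N=2^k$. \qed

\section{Applications}\label{sec_appli}

By Lemma~\ref{lem_beta}, the upper bounds apply directly to every
process whose rate of absolute regularity is known. We now explain how
they apply to deterministic systems.

\subsection{Systems with a weak Bernoulli partition}

Let $T$ be an invertible map of $\cX$ preserving a probability measure
$\mu$, and let $X_j=T^jx$ with $x$ of law $\mu$. Consider a countable
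generating partition, and let $\xi_j$ be the element containing $T^jx$.
Contraction along stable and unstable sets is measured by a measurable
function $H$ such that, for $x$ and $y$ in a set of full measure,
\begin{equation}\label{eq_H}
\begin{aligned}
 \sum_{j<0}d(T^jx,T^jy)&\leq H(x)
 &&\text{if $\xi_j(x)=\xi_j(y)$ for all $j<0$},\\
 \sum_{j\geq0}d(T^jx,T^jy)&\leq H(x)
 &&\text{if $\xi_j(x)=\xi_j(y)$ for all $j\geq0$}.
\end{aligned}
\end{equation}

\begin{thm}\label{thm_dynamics}
The process $(T^jx)$ can be cut at a cost $R$ such that, for all
$m\geq0$,
\[
 \Proba(R>3m+1)\leq\beta_{m+1}(\xi)+2\mu(H>m).
\]
In particular, if the right hand side is $O(m^{-q})$ with $q>1$, the
system satisfies a polynomial concentration inequality with moment
$2q$.
\end{thm}

Neither a Markov property nor a distortion bound is assumed.

\begin{proof}
Let $U$ be an independent source of randomness, and
$\cF_k=\sigma(U,\xi_j:j<k)$. Using $U$, draw a point $x^{k,-}$ from
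$\mu$ conditioned on having the same itinerary as $x$ before time $k$.
Next, apply the maximal coupling \eqref{eq_maximal} to $\xi$, and draw
$x^{k,+}$ from $\mu$ conditioned on having the resulting itinerary from
time $k$ on. For these two steps we use further randomness, independent
of $(x,U)$ and independent for different $k$. Both points have law
$\mu$. The first is $\cF_k$-measurable and the second is independent of
$\cF_k$.

Let $X^k_j=T^jx^{k,-}$ for $j<k$ and $X^k_j=T^jx^{k,+}$ for $j\geq k$.
Let $\delta^k_i=d(X_{k+i},X^k_{k+i})$ for $i\neq0$, and
$\delta^k_0=1$. We use the same construction for all $k$, up to the
shift, so the law of $\delta^k$ does not depend on $k$. Let $\tau_k$ be
the coupling time of the itineraries, as in Lemma~\ref{lem_beta}. By
\eqref{eq_H},
\begin{equation}\label{eq_Rk}
 R_k\leq1+m+H(T^kx)+H(T^{k+m}x)\qquad\text{on }\{\tau_k\leq m\}.
\end{equation}
Since $\Proba(\tau_k>m)=\beta_{m+1}(\xi)$, the bound on $R$ follows.
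The last claim is then Theorem~\ref{thm_poly}.
\end{proof}

\begin{rmk}
The law of the process of Theorem~\ref{thm_stationary} is an invariant
measure on the full shift. For the usual distance $H$ is bounded, so
$R$ has an exponential moment. Yet a locally constant observable fails
to have exponential large deviations. Thus \eqref{eq_cheap} cannot be
dropped from Theorem~\ref{thm_cheap}, even for a uniformly hyperbolic
map.
\end{rmk}

\subsection{Young towers}

We use the setting of \cite[Section 5]{CG}: the natural extension of an
aperiodic non-uniform Young tower. The tower is built over a basis
$\Omega$ with return time $\phi$. The return map sends each element of
a countable partition onto $\Omega$, and the logarithm of its Jacobian
is Lipschitz on these elements. The distance is $\rho^{s}$, where
$\rho<1$ and $s$ is the smaller of the numbers of returns to $\Omega$
before two itineraries separate, in the future and in the past.
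Non-invertible towers and uniform towers are covered as well, since
their Lipschitz observables are Lipschitz for this distance.

\begin{thm}\label{thm_tower}
Consider such a tower.
\begin{enumerate}
\item If $\mu\{x\in\Omega:\phi(x)>m\}=O(m^{-b})$ with $b>2$, then
\eqref{eq_poly} holds with moment $2b-2$.
\item If the same bound holds with $b=2$, then
$\Var K(X)\leq C\log(2n)\norm L^2$.
\item If $\phi$ has an exponential moment, then \eqref{eq_gauss} holds.
\end{enumerate}
\end{thm}

The first item answers the question in \cite[Remark 6.4]{CG}, with a
strong moment where only a weak one was asked for. The second concerns
the tails of the stadium billiard, which \cite{CG} does not cover. The
third recovers the exponential theorems of \cite{CG}.

\begin{proof}
Let $\phi_0$ be the length of the excursion from $\Omega$ that contains
time $0$, and let $\phi_i$, $i\in\Z$, be the lengths of the successive
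excursions. By the definition of the distance, \eqref{eq_H} holds with
$H=C\sum_i\rho^{|i|}\phi_i$.

In the polynomial cases, $\mu(\phi_0>m)=O(m^{1-b})$. By bounded
distortion, the laws of the $\phi_i$ with $i\neq0$ are bounded by a
fixed multiple of the law of $\phi$ on $\Omega$. These variables are
therefore bounded in $L^{b-1}$, and $\mu(H>m)=O(m^{1-b})$.

Condition on $\xi_{-N},\dotsc,\xi_0$. This determines the time of the
next return to $\Omega$, which is at most $\phi_0$. At that time, by
bounded distortion, the position in the non-invertible tower has a
density on $\Omega$ with uniformly bounded Lipschitz norm. Young
\cite{Young} proves that the $m$-th image of such a density is within
$O(m^{1-b})$ of the invariant measure in total variation. Hence
\[
 \beta_m(\xi)\leq\mu(\phi_0>m/2)+Cm^{1-b}\leq Cm^{1-b}.
\]
Theorem~\ref{thm_dynamics} gives $\Proba(R>m)=O(m^{1-b})$. Items (1)
and (2) follow from Theorems~\ref{thm_poly} and~\ref{thm_variance}.

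In the exponential case, the convergence in \cite{Young} is
exponential, and the same argument shows that $H$ and $R$ have
exponential moments. It remains to check \eqref{eq_cheap}. Let $P$ be
the law of $\xi$, and $P_k$ the product of the laws of $(\xi_j)_{j<k}$
and $(\xi_j)_{j\geq k}$. The measure $\Proba(\xi\in\cdot,\ \tau_k=0)$
is bounded by $P\wedge P_k$. It has the same mass by
\eqref{eq_maximal}, so these two measures are equal. On the event
$\{T^kx\in\Omega\}$, bounded distortion gives $P\leq CP_k$. Therefore
$\Proba(\tau_k=0\,|\,x)\geq c$ whenever $T^kx\in\Omega$. Given $x$, the
events $\{\tau_k=0\}$ are independent.

By stationarity, we may assume that $I$ starts at $0$. For $m\geq1$,
let $\Sigma=\sum_{l=0}^m\sum_i\rho^{|i-l|}\phi_i$. The terms with
$i\notin[0,m]$ have geometrically decaying coefficients, so their sum
has a bounded exponential moment. Bounded distortion gives
$\E e^{c(\phi_0+\dotsb+\phi_m)}\leq C^m$. Hence
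$\E e^{c\Sigma}\leq C^m$ for a smaller $c$, and
$\mu(\Sigma>C_1m)\leq e^{-m}$ for some $C_1$. Take
$m=\lfloor|I|/(2C_1)\rfloor$, which we may assume positive. If
$\Sigma\leq C_1m$, the first $m$ returns to $\Omega$ occur in $I$, and
$H$ is bounded by a constant at half of them at least. By
\eqref{eq_Rk}, $R_k$ is bounded at any such return with $\tau_k=0$.
For $r$ large enough, the probability in \eqref{eq_cheap} is thus at
most $e^{-m}+(1-c)^{m/2}$, and Theorem~\ref{thm_cheap} applies.
\end{proof}

\begin{rmk}
The one remaining case of \cite{CG} is $\phi\in L^2(\Omega)$, with
moment $2$. Then $H$ is integrable, and the distances to equilibrium
used above are summable, uniformly over the densities considered.
Indeed, by the renewal estimate of \cite[Sections 4.2 and 4.3]{CG}, the
$m$-th image of such a density is within $\epsilon_m$ of $1$ on
$\Omega$, with $\sum\epsilon_m<\infty$. Summing over the levels of the
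tower bounds the distance by
$C\sum_{l\leq m}\mu\{x\in\Omega:\phi>l\}\,\epsilon_{m-l}+\mu(\phi_0>m)$.
So $\E R<\infty$, and Theorem~\ref{thm_variance} applies.
\end{rmk}

\subsection{Empirical processes}

Let $\mathcal G$ be a countable class of $1$-Lipschitz functions on
$\cX$, let $X$ be stationary with marginal $\mu$, and set
\[
 \mathcal D_n=\sup_{g\in\mathcal G}\,
 \Bigl|\frac1n\sum_{j=0}^{n-1}g(X_j)-\int g\dd\mu\Bigr|.
\]
This includes the Kantorovich distance between the empirical measure
and $\mu$. With the discrete distance, it includes the uniform
deviation over any countable class of functions with values in $[0,1]$.
Here $L_j=1/n$, and Theorem~\ref{thm_main} gives, for $q\geq2$,
\[
 \norm{\mathcal D_n-\E\mathcal D_n}_{2q}
 \leq C\sqrt{\frac{W_q+q\Lambda_q}{n}},
\]
whatever the class. At an exponential rate,
Theorem~\ref{thm_bernstein} gives
$\Proba(|\mathcal D_n-\E\mathcal D_n|>t)\leq2e^{-cnt^2}$ for all
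$t\leq1/\log(2n)$, as for independent samples.

\appendix

\section{A convolution estimate}

We prove here the bound on $J_p$ used in Section~\ref{sec_poly}.

\begin{lem}\label{lem_J}
If $q>1$ and $\norm L\leq1$, then
$J_{2q}^{2q}\leq\frac q{q-1}(CW_q)^q$.
\end{lem}
\begin{proof}
Let $p=2q$. Since the $\delta^k$ all have the same law, we may compute
$J_p$ with $\Delta_k=\sum_jL_j\delta_{j-k}$ for a single sequence
$\delta$. Let $l_1\geq l_2\geq\dotsb$ be the $L_j$ in decreasing order,
and $t_r=l_1+\dotsb+l_r$.

Let $r$ be the smallest power of $2$ with $r\geq R$. Write $L=L'+L''$,
where $L'$ keeps the $r$ largest entries. As $0\leq\delta_i\leq1$ and
$\sum\delta_i\leq r$, we have $\Delta_k\leq t_r$, and so
$\sum_kL'_k\Delta_k^{p-1}\leq t_r^p$. For the other entries, we use
$L''_k\Delta_k^{p-1}\leq r^{p-1}(L''_k)^p+\Delta_k^p/r$, together with
Young's inequality
\[
 \norm\Delta_{\ell^p}
 \leq\norm{L'}_{\ell^1}\norm\delta_{\ell^p}
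 +\norm{L''}_{\ell^p}\norm\delta_{\ell^1}
 \leq t_r\,r^{1/p}+r\norm{L''}_{\ell^p}.
\]
This gives
\[
 \sum_kL_k\Delta_k^{p-1}\leq C^p\Bigl(t_r^p+r^{p-1}\sum_{i>r}l_i^p\Bigr).
\]
The probability that $r=2^h$ is at most $(2W_q/2^h)^q$. Therefore
\[
 J_p^p\leq(CW_q)^q\biggl(\sum_{h\geq0}\bigl(2^{-h}t_{2^h}^2\bigr)^q
 +\sum_il_i^{2q}\sum_{2^h<i}2^{h(q-1)}\biggr).
\]
By Hardy's inequality,
$\sum_h2^{-h}t_{2^h}^2\leq4\sum_{i\geq1}(t_i/i)^2\leq16$, so the first
sum is at most $16^q$. Since $il_i^2\leq1$, the second one is at most
\[
 \frac1{1-2^{1-q}}\sum_il_i^2\,(il_i^2)^{q-1}\leq\frac{Cq}{q-1}.
 \qedhere
\]
\end{proof}

\end{document}
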